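\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Global convergence and scale-invariant stability\\ for a two-phase Stokes-osmosis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Stokes-osmosis problem of Lippoth and Prokert for any finite number of possibly nested membranes. We prove that a solution is global and converges exponentially to an equilibrium if and only if its membranes stay in a $C^1$-compact set. No bound on the curvature or on the concentration is assumed. We also show that every equilibrium is attractive in a scale-invariant class of data. In two and three dimensions it suffices that the initial membrane, with any given Lipschitz constant, is uniformly close to the equilibrium, and that the concentration is close in $L_N$. The set of equilibria is not globally attractive.
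\end{abstract}

\noindent{\bfseries\sffamily MSC:} 35R37, 35B35, 35B40, 35K55, 76D07

\section{Introduction}

In this paper we determine which solutions of a moving boundary problem for osmosis in a viscous liquid tend to an equilibrium.

The liquid fills a smooth bounded domain $C\subset\R^N$, $N\ge2$. A \emph{membrane} $\Gamma$ is a union of disjoint closed connected hypersurfaces $\Gamma_i=\partial U_i$, $i=1,\dots,m$, where $U_i$ is open and $\bar U_i\subset C$. The sets $U_i$ may be nested. The components $\Omega_0,\dots,\Omega_m$ of $C\setminus\Gamma$ are the \emph{compartments}. We number them so that $\Omega_0$ touches $\partial C$ and $\Omega_i$ touches $\Gamma_i$ from inside, and we write $\Omega_{i'}$ for the compartment touching $\Gamma_i$ from outside. The viscosity $\nu$ and the diffusivity $\kappa$ are positive constants in each compartment. The velocity $u$, the pressure $\pi$, the solute concentration $c\ge0$ and the membrane satisfy
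\begin{equation}\label{sos}
\left.\begin{array}{rcll}
-\nu\Delta u+\nabla\pi=0,\quad \dv u&=&0&\text{in }C\setminus\Gamma(t),\\
\jump{\nu\eps(u)-\pi\,{\rm Id}}n=Hn,\quad\jump u&=&0&\text{on }\Gamma(t),\\[1mm]
\partial_tc-\kappa\Delta c+u\cdot\nabla c&=&0&\text{in }C\setminus\Gamma(t),\\
\kappa_\pm\partial_nc_\pm+c_\pm(H+\jump c)&=&0&\text{on }\Gamma(t),\\
u=0,\quad\partial_nc&=&0&\text{on }\partial C,\\[1mm]
H+\jump c+u\cdot n&=&V&\text{on }\Gamma(t),
\end{array}\right\}
\end{equation}
with initial value $(\Gamma^0,c^0)$. Here $n$ is the outer normal of $U_i$, $V$ is the normal velocity, $H=-\dv_\Gamma n$, and $\eps(u)=\nabla u+\nabla u^T$. The indices $+$ and $-$ denote inner and outer traces, and $\jump c=c_+-c_-$. The pressure $\pi$ is the hydrodynamic pressure plus $c$. Note that $u$ is determined by $\Gamma$ alone.

The one-phase model was derived, and solved for short times, by Lippoth, Peletier and Prokert \cite{LPP}. For a liquid at rest, short-time existence and local stability are proved in \cite{LP12,LP14}, and Zaal \cite{Z} treats the radially symmetric problem as a gradient flow. The closest earlier result is the main theorem of Lippoth and Prokert \cite{LP16}. It concerns (\ref{sos}) with $m=1$ and an equilibrium with positive concentrations. It gives exponential convergence for perturbations of $(\Gamma,c)$ that are small in $W_p^{3-3/p}\times W_p^{2-2/p}$, $p>N+2$, and satisfy nonlinear compatibility conditions. In particular, the perturbation is small in $C^2\times C^1$. For related two-phase problems, K\"ohne, Pr\"uss and Wilke \cite{KPW} proved convergence of large solutions, assuming a uniform ball condition and a bound for the whole state in the phase space; see also \cite{PS,SW}.

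We prove two results, for every $m$ and all nonnegative concentrations. Theorem \ref{A} characterizes the solutions that converge: they are those whose membranes stay in a $C^1$-compact set. Thus neither the concentration nor the curvature can blow up while the membrane remains uniformly $C^1$. Theorem \ref{B} shows that every equilibrium attracts perturbations that are controlled only in norms invariant under the scaling
\begin{equation}\label{scale}
x\mapsto x/r,\qquad t\mapsto t/r^2,\qquad c\mapsto rc,\qquad u\mapsto ru.
\end{equation}
This scaling preserves all equations of (\ref{sos}) except the Stokes system, which becomes negligible at small scales. Corollary \ref{C} gives convergence for large radial data and shows that the geometric condition in Theorem \ref{A} cannot be omitted.

The main difficulty is that the energy is supercritical for (\ref{scale}). We overcome it as follows. At scales $r$ where $c\gg1/r$, the jump of $c$ is negligible and $c$ behaves like a solution of a single diffusion equation across the membrane. This yields a scale-invariant bound for the local solute mass, and Hopf's lemma then excludes blow-up. We also use several known ideas. Smoothing of Lipschitz graphs by mean curvature flow is due to Ecker and Huisken \cite{EH}; see also Koch and Lamm \cite{KL}. Exponential convergence is derived from a quantitative Alexandrov inequality, as in \cite{KM,MPS}. The velocity is controlled by the weighted Stokes estimates of Dong and Kim \cite{DK18}.

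Section \ref{s2} describes the equilibria and the energy near them. In Section \ref{s3} we pass to a fixed domain, solve the problem locally and state the main results. Section \ref{s4} contains the a priori estimates and Section \ref{s5} the proofs of the main results. Section \ref{s6} lists what remains open. Two linear results are proved in the appendix (Section \ref{s7}).

\section{Equilibria}\label{s2}

Derivatives and function spaces for $c$ are understood compartment by compartment. We write $a\lesssim b$ for an inequality up to a constant factor. Put $w:=H+\jump c=V-u\cdot n$, and let $\chi_j$ be the indicator function of $\Omega_j(t)$. The equations for $c$ say that
\begin{equation}\label{cons}
\partial_t(\chi_jc)+\dv\big(\chi_j(cu-\kappa\nabla c)\big)=0\quad\text{in the sense of distributions on }\R^N.
\end{equation}
Hence the masses $M_j=\int_{\Omega_j}c$ are conserved. For $t>0$, $c$ is positive or identically zero in each compartment. In the second case we read $|\nabla c|^2/c$ as $0$.

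Let $\phi=\phi(x)$ be smooth, $\omega>0$ and $h(c)=c\ln(c/\omega)-c+\omega\ge0$. The transport theorem, integration by parts and $\jump{ch'(c)-h(c)}=\jump c$ give
\begin{multline}\label{loc}
\frac{d}{dt}\Big(\int_C\phi h(c)+\int_\Gamma\phi\Big)+\int_C\phi\kappa\frac{|\nabla c|^2}{c}+\int_\Gamma\phi w^2\\
=\int_C\big(h(c)u-\kappa h'(c)\nabla c\big)\cdot\nabla\phi+\int_\Gamma\big(V\partial_n\phi-\phi Hu\cdot n\big).
\end{multline}
Taking $\phi=1$ and testing the Stokes system with $u$, we get $\frac d{dt}\cE=-\cD$, where
\[
\cE=\int_Cc\ln c+|\Gamma|,\qquad\cD=\int_C\kappa\frac{|\nabla c|^2}{c}+\int_\Gamma w^2+\frac12\int_C\nu|\eps(u)|^2 .
\]
Let $\bar c_j=M_j/|\Omega_j|$, and define $R_i$ by $|B_{R_i}|=|U_i|$. Then
\begin{gather}\label{dec}
\cE=\sum_{j=0}^m\int_{\Omega_j}c\ln\frac{c}{\bar c_j}+\sum_{i=1}^m\big(|\Gamma_i|-|\partial B_{R_i}|\big)+F,\\
F:=\sum_{i=1}^m|\partial B_{R_i}|+\sum_{j=0}^mM_j\ln\frac{M_j}{|\Omega_j|}.\nonumber
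\end{gather}
The first two sums in (\ref{dec}) are nonnegative. For given masses and nesting, $F$ is a function of $v_j=\ln|\Omega_j|$, $1\le j\le m$, on the convex set $\{\sum e^{v_j}<|C|\}$. In the coordinates $|U_1|,\dots,|U_m|$ its derivatives are
\begin{equation}\label{dF}
\frac{\partial F}{\partial|U_i|}=\frac{N-1}{R_i}-\bar c_i+\bar c_{i'}.
\end{equation}

\begin{lemma}\label{eq}
{\rm(i)} A pair $(\Gamma,c)$ is an equilibrium iff each $\Gamma_i$ is a sphere, $c$ is constant in each compartment, and $\jump c=(N-1)/R_i$ on $\Gamma_i$.

{\rm(ii)} The Hessian of $F$ with respect to $v$ is positive definite. Hence the radii and concentrations of an equilibrium are determined by the masses and the nesting. An equilibrium minimizes $\cE$ among all pairs with its masses and nesting, and every pair among these with the same energy is an equilibrium.
\end{lemma}

\begin{proof}
(i) At an equilibrium $\cD=0$. So $c$ is locally constant and $H=-\jump c$, and Alexandrov's theorem applies. Conversely, such a pair solves (\ref{sos}) with $u=0$ and a locally constant pressure.

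(ii) The terms $-M_jv_j$ and $-M_0\ln(|C|-\sum e^{v_j})$ are convex. The term $|\partial B_{R_i}|$ is a positive multiple of $S^b$, where $b=1-1/N$ and $S=\sum_{\Omega_j\subset U_i}e^{v_j}$. With $p_j=e^{v_j}/S$, the second derivative of $S^b$ in the direction $\xi$ is
\[
bS^b\Big(\sum p_j\xi_j^2-(1-b)\big(\textstyle\sum p_j\xi_j\big)^2\Big)\ge b^2S^b\sum p_j\xi_j^2.
\]
Summing over $i$ gives positive definiteness. By (\ref{dF}), an equilibrium corresponds to a critical point of $F$, which is then the unique minimizer. The rest follows from (\ref{dec}) and the equality cases of Jensen's and the isoperimetric inequality.
\end{proof}

\begin{lemma}\label{eed}
Let $(\Gamma_*,c_*)$ be an equilibrium. For masses close to those of $c_*$, the function $F$ has a minimum $F_{\min}$, which depends continuously on the masses. If a smooth pair $(\Gamma,c)$ has such masses, $\Gamma$ is sufficiently $C^1$-close to $\Gamma_*$, and $c\le\|c_*\|_\infty+1$, then
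\[0\le\cE-F_{\min}\lesssim\cD.\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{eq} and the implicit function theorem. We estimate the three terms of (\ref{dec}). The compartments are uniformly bi-Lipschitz equivalent to fixed smooth domains, so the logarithmic Sobolev inequality bounds the first sum by a multiple of $\cD$. Since $c$ is bounded, $\|\nabla c\|_{L_2}^2\lesssim\cD$. With $k_i=\bar c_i-\bar c_{i'}$, the Poincar\'e and trace inequalities give
\[\|H+k_i\|_{L_2(\Gamma_i)}^2\lesssim\cD.\]
Write $\Gamma_i$ as a normal graph of a function $f$ over the boundary of the ball with the volume and barycentre of $U_i$. Then $\|f\|_{C^1}$ is small, and the components of $f$ along spherical harmonics of degree $0$ and $1$ are $O(\|f\|_{L_2}^2)$. Moreover,
\[
H=-\frac{N-1}{R_i}+\Big(\Delta+\frac{N-1}{R_i^2}\Big)f+Q,\qquad\|Q\|_{L_2}\lesssim\|f\|_{C^1}\|f\|_{W_2^2}.
\]
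We add $k_i$ and project first onto the harmonics of degree at least $2$, then onto the constants. This yields
\[
\|f\|_{W_2^2}+|k_i-(N-1)/R_i|\lesssim\|H+k_i\|_{L_2(\Gamma_i)}.
\]
The area deficit of $\Gamma_i$ is $O(\|f\|^2_{W_2^1})$, hence $O(\cD)$. Finally, local uniform convexity and (\ref{dF}) give $F-F_{\min}\lesssim|\nabla F|^2\lesssim\cD$.
\end{proof}

\section{Transformation to a fixed domain}\label{s3}

A \emph{collar} consists of a smooth membrane $\Sigma$ and a smooth embedding $\Psi:\Sigma\times[-1,1]\to C$ with $\Psi(y,0)=y$ and $\partial_s\Psi(y,0)\cdot n>0$. For $\|\rho\|_\infty<2/3$ put $\Gamma_\rho=\{\Psi(y,\rho(y)):y\in\Sigma\}$. Every $C^1$ membrane has this form, with small $\rho$, in a suitable collar. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$ and $|\chi'|\le3/2$. The Hanzawa diffeomorphism
\[\theta_\rho(\Psi(y,s))=\Psi\big(y,s+\chi(s)\rho(y)\big),\]
extended by the identity, maps $D:=C\setminus\Sigma$ onto $C\setminus\Gamma_\rho$. Its Jacobian $J$ depends on $\rho$ but not on $\nabla\rho$. With $\theta=\theta_{\rho(t)}$ and $\mu=J\,c\circ\theta$, system (\ref{sos}) becomes
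\begin{align}
\partial_t\rho&=a(y,\rho,\nabla\rho):\nabla^2\rho+a_0(y,\rho,\nabla\rho)+f&&\text{on }\Sigma,\label{rho}\\
\partial_t\mu&=\dv(\kappa G\nabla\mu+\mu\mathbf b)&&\text{in }D,\label{mu}
\end{align}
with the condition $(\kappa G\nabla\mu+\mu\mathbf b)\cdot n=0$ on $\partial C$ and on both sides of $\Sigma$. Here
\begin{gather*}
f=\ell(y,\rho,\nabla\rho)\,(\jump c+u\cdot n)\circ\theta,\qquad G=(D\theta)^{-1}(D\theta)^{-T},\\
\mathbf b=(D\theta)^{-1}(\partial_t\theta-u\circ\theta)-\kappa G\nabla\ln J .
\end{gather*}
The functions $a,a_0,\ell$ are smooth, $a$ is positive definite, and $\ell>0$. We write $z=(\rho,\mu)$.

\begin{definition}
A \emph{state} is a $C^2$ membrane with a nonnegative concentration that is Lipschitz in each compartment. A \emph{solution} on $[0,T)$ is smooth up to the boundaries of the compartments for $t>0$, and $z(t)\to z(0)$ in $C^{1+\beta}(\Sigma)\times C^\beta(D)$ as $t\to0$, for every $\beta<1$.
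\end{definition}

No compatibility condition is imposed, and the initial data admitted in \cite{LP16} are states. Fix $p=4N(N+1)$ and put $X=W_p^{2-2/p}(\Sigma)\times W_p^{1-2/p}(D)$.

\begin{lemma}\label{lwp}
Every state is the initial value of a unique maximal solution. Moreover, each $(\rho,\mu)\in X$ with $\|\rho\|_\infty<2/3$ has a neighbourhood in $X$ on which {\rm(\ref{rho}), (\ref{mu})} are solvable for a common time $\tau>0$. These solutions depend continuously on the data in $C([0,\tau],X)$. For all $k$ and $\tau'\in(0,\tau)$, the functions $\rho$, $\mu$ and $u\circ\theta$ are uniformly bounded in $C^k$ on $[\tau',\tau]$.
\end{lemma}

\begin{proof}
Let $X_0=L_p(\Sigma)\times(W^1_{p'}(D))'$ and $X_1=W_p^2(\Sigma)\times W_p^1(D)$. Their trace space is $X$, which embeds in $C^{2-(N+1)/p}(\Sigma)\times C^{1-(N+2)/p}(D)$. Inserting (\ref{rho}) into $\mathbf b$ gives an equation
\[\partial_tz+A(z)z=N(z).\]
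By Lemma \ref{stokes}(iii), $(A,N)$ is a smooth map from an open subset of $X$ to $\mathcal L(X_1,X_0)\times X_0$. The operator $A(z)$ is triangular. Its diagonal entries are an elliptic operator on $\Sigma$ and a conormal operator in divergence form on $D$, both with continuous coefficients. Both have maximal $L_p$-regularity \cite{PS,DK11}, and hence so does $A(z)$. Local existence, uniqueness and continuous dependence follow from \cite[Theorem 5.1.1]{PS}. The maximum principle for (\ref{mu}) preserves $\mu\ge0$.

By \cite[Section 5.2]{PS}, $z\in C^\infty((0,\tau),X_1)$, with bounds that are locally uniform in the data. Now read (\ref{rho}) and (\ref{mu}) as elliptic equations at fixed time. Suppose that $z$ is smooth in $t$ with values in $C^{k+3/2}\times C^{k+1/2}$, which is true for $k=0$. Then $u\circ\theta$ is smooth in $t$ with values in $C^{k+1/2}(D)$. For $k=0$ this is Lemma \ref{stokes}(iii). For $k\ge1$ it is Schauder theory for the two-phase Stokes system, whose complementing condition is verified in the appendix of \cite{LP16}. Equation (\ref{rho}) now gives one more derivative for $\rho$, and (\ref{mu}) gives one more for $\mu$. The same holds for their time derivatives. Induction gives the $C^k$ bounds.

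A state belongs to $X$ for every larger value of $p$ as well, so we obtain a solution in our sense. Any solution is continuous in $X$ at $t=0$. Continuous dependence, applied at small positive times, therefore gives uniqueness.
\end{proof}

\begin{definition}
A family of membranes is \emph{tame} if it is relatively compact in $C^1$. This means that every sequence in it has a subsequence of the form $\Gamma_{\rho_k}$ in a single collar, with $|\rho_k|\le1/4$ and $\rho_k$ convergent in $C^1(\Sigma)$.

A solution \emph{converges exponentially} if it is global and there are an equilibrium $(\Gamma_\infty,c_\infty)$ and $\delta>0$ such that, in a collar with $\Sigma=\Gamma_\infty$,
\[\|\rho(t)\|_{C^k(\Sigma)}+\|\mu(t)-c_\infty\|_{C^k(D)}+\|u\circ\theta(t)\|_{C^k(D)}=O(e^{-\delta t})\quad\text{for all }k.\]
\end{definition}

A uniform ball condition inside $C$ implies tameness, but the curvature of a tame family may be unbounded. By compactness, a tame family is covered by finitely many collars, with $|\rho|\le1/2$ and $\nabla\rho$ bounded. Its members stay away from $\partial C$, and at a uniform small scale they are graphs with slope as small as we wish.

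To measure the concentration we use
\[\cM_r(c):=\sup_{x\in\R^N}r^{1-N}\int_{B_r(x)\cap C}c,\]
which is invariant under (\ref{scale}). We can now state the main results.

\begin{theorem}\label{A}
A maximal solution of {\rm(\ref{sos})}, defined on $[0,T)$, converges exponentially if and only if the family $\{\Gamma(t):0\le t<T\}$ is tame.
\end{theorem}

\begin{theorem}\label{B}
Let $(\Gamma_*,c_*)$ be any equilibrium, and fix a collar with $\Sigma=\Gamma_*$. There is $L_*\in(0,\infty]$, with $L_*=\infty$ if $N\le3$ or if all viscosities coincide, such that the following holds. For every $L<L_*$ there is $\gamma_0>0$, and for every $r_0>0$ there is then $\gamma>0$, such that the solution converges exponentially whenever the initial state $(\Gamma_{\rho^0},c^0)$ satisfies
\begin{equation}\label{hyp}
\|\nabla\rho^0\|_\infty\le L,\qquad\sup_{r\le r_0}\cM_r(c^0)\le\gamma_0,\qquad\|\rho^0\|_\infty+\|c^0-c_*\|_{L_1(C)}\le\gamma .
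\end{equation}
The limit tends to $(\Gamma_*,c_*)$ as $\gamma\to0$.
\end{theorem}

Since $\cM_r(c^0)\lesssim r\|c_*\|_\infty+\|c^0-c_*\|_{L_N}$, the conditions on $c^0$ hold if $\|c^0-c_*\|_{L_N}$ is small. Data that are merely Lipschitz and integrable are treated in Remark \ref{rough}.

\begin{corollary}\label{C}
{\rm(i)} If $C$ is a ball, the initial state is radially symmetric about its centre, and all masses are positive, then the solution converges exponentially.

{\rm(ii)} Let $N\ge3$. For every equilibrium there are smooth states with the same masses, and with membrane (in Hausdorff distance) and energy arbitrarily close to those of the equilibrium, whose solutions are not tame.

{\rm(iii)} Let $N\ge2$ and $m=1$, and suppose that $C$ is not a ball. If $M_1/(1+M_0)$ is sufficiently large, then no solution is tame.
\end{corollary}

\section{A priori estimates}\label{s4}

\subsection{Local regularity}

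Write $\|g\|_{\alpha,r}=\|g\|_\infty+r^\alpha[g]_\alpha$, where $[g]_\alpha$ is the spatial H\"older seminorm.

\begin{lemma}\label{reg}
Suppose that on $I=[t_0-r^2,t_0]$, $r$ small, a smooth solution is represented in a fixed collar with $|\rho|\le1/2$ and $|\nabla\rho|\le L$. Let $I'=[t_0-r^2/2,t_0]$.

{\rm(i)} If $|\nabla^2\rho|+|\partial_t\rho|+|u|\le K/r$ on $I$, then for all $\beta<1$ and $x\in\bar C$,
\[
\sup_{I'}\|\mu\|_{\beta,r;\,B_r(x)}+\Big(r^{-N}\int_{I'}\int_{B_r(x)}|\nabla\mu|^2\Big)^{1/2}\lesssim r^{-N}\sup_I\int_{B_{2r}(x)}\mu .
\]
The same bound holds for the scaled $\beta/2$-H\"older seminorm in time. The constant depends on $\Psi,L,K,\beta$.

{\rm(ii)} If $\|\mu\|_{\alpha,r}+\|u\circ\theta\|_{\alpha,r}\le A/r$ on $I$, then $\|\nabla^2\rho\|_{\alpha',r}\le K_0/r$ on $I'$. Here $K_0$ and $\alpha'>0$ depend only on $\Psi,L,\alpha,A$.
\end{lemma}

\begin{proof}
Rescale to $r=1$. In (i), $G$ is uniformly elliptic and Lipschitz in space, and $\mathbf b$ is bounded. Moser's local bound and Caccioppoli's inequality for conormal problems \cite[Chapter VI]{Li} control $\sup\mu$ and $\nabla\mu\in L_2$. The local $W^1_q$ estimates \cite{DK11}, with $q$ large, give the H\"older bounds.

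In (ii), equation (\ref{rho}) is uniformly parabolic with bounded $a_0+f$. Comparison with paraboloids bounds the local oscillation of $\rho$. The interior H\"older gradient estimate for quasilinear equations \cite[Chapter XII]{Li} bounds $\nabla\rho$ in a H\"older space. The coefficients and $f$ are then H\"older continuous in space. We conclude by the interior Schauder estimate of Brandt \cite{Br}, which requires no regularity in time.
\end{proof}

\subsection{Smoothing of scale-invariant data}

Let $L_*$ be the number from Lemma \ref{stokes}(i).

\begin{lemma}\label{smooth}
Fix a collar and $L<L_*$. There are $\gamma_0,\tau_0,\sigma>0$ with the following property. If a state satisfies $|\rho^0|\le1/4$, $|\nabla\rho^0|\le L$ and $\cM_r(c^0)\le\gamma_0$ for $r\le r_0$, then its solution exists up to $\tau=\min(\tau_0,r_0^2)$. For $0<t\le\tau$ we have $|\rho|\le1/2$, $|\nabla\rho|\lesssim1$ and
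\begin{equation}\label{sm}
|\nabla^2\rho|+|\partial_t\rho|\lesssim t^{-1/2},\qquad c\lesssim t^{-1/2}\cM_{\sqrt t}(c^0),\qquad|u|\lesssim t^{(\sigma-1)/2}.
\end{equation}
For each $t'>0$, the values $z(t)$, $t'\le t\le\tau$, lie in a compact subset of $X$ that does not depend on the state.
\end{lemma}

\begin{proof}
Restarting at a small positive time changes the hypotheses arbitrarily little. So we may assume that the solution is smooth up to $t=0$. Fix $L'\in(L,L_*)$. Let $\alpha,\sigma$ be given by Lemma \ref{stokes}(i) for $L'$. Let $K_0\ge1$ be given by Lemma \ref{reg}(ii) for $L'$, $\alpha$ and $A=1$, and put $K=3K_0$. Suppose that
\begin{equation}\label{boot}
|\rho|\le1/2,\qquad|\nabla\rho|\le L',\qquad\sqrt t\,|\nabla^2\rho|\le K,\qquad\sqrt t\,c\le1
\end{equation}
on an interval $[0,t_*]$ with $t_*\le\tau$. We show that all four inequalities are strict if $\gamma_0$ and $\tau_0$ are small. Implied constants may depend on $K$.

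\emph{Step 1: the velocity.} By Lemma \ref{stokes}(i), $\|u\|_{\alpha,\sqrt t}\lesssim t^{(\sigma-1)/2}$. Hence $|\partial_t\rho|+|\mathbf b|\lesssim t^{-1/2}$ and $|\rho-\rho^0|\lesssim\sqrt t$. In particular $|\rho|<1/2$.

\emph{Step 2: the concentration.} Fix $t\le t_*$, $x_0\in\bar C$ and $R\ge\sqrt t$. Let $\phi=e^{-|x-x_0|/R}$ and $P(s)=\int_D\phi\mu(s)$. By (\ref{mu}),
\[|P'(s)|\lesssim R^{-1}\int_D\phi\big(|\nabla\mu|+s^{-1/2}\mu\big).\]
We apply Lemma \ref{reg}(i) on a boundedly overlapping cover by balls of radius $\sqrt s/2$, on which $\phi$ is comparable to a constant. This gives
\[\int_{7s/8}^s\int_D\phi|\nabla\mu|\lesssim\sqrt s\,\sup_{[0,t]}P\qquad(s\le t).\]
Summing a geometric series, we find $\sup_{[0,t]}P\le P(0)+K_1R^{-1}\sqrt t\,\sup_{[0,t]}P$ for some $K_1\ge1$. With $R=2K_1\sqrt t$ we obtain
\[\sup_{[0,t]}P\le2P(0)\lesssim t^{(N-1)/2}\cM_{\sqrt t}(c^0).\]
As $x_0$ is arbitrary, Lemma \ref{reg}(i) yields, for every $\beta<1$,
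\[\|\mu(t)\|_{\beta,\sqrt t}\lesssim t^{-1/2}\cM_{\sqrt t}(c^0)\le\gamma_0t^{-1/2}.\]
In particular $\sqrt t\,c<1$.

\emph{Step 3: the curvature.} By Steps 1 and 2, Lemma \ref{reg}(ii) applies with $r=\sqrt t/2$ and $A=1$ once $\gamma_0$ and $\tau_0$ are small. Hence $\sqrt t\,|\nabla^2\rho|\le2K_0<K$.

\emph{Step 4: the slope.} We know that $|f|\le\eta t^{-1/2}$, where $\eta$ is a constant multiple of $\gamma_0+\tau_0^{\sigma/2}$. Given a unit vector $e\in\R^N$, let $\Phi_s$ be the flow on $\Sigma$ of the tangential part $e^\top$. The function $\rho^s=\rho\circ\Phi_s$ solves (\ref{rho}) with forcing $f\circ\Phi_s$ and with coefficients changed by $O(s)$. At a spatial maximum of $\rho^s-\rho$ the gradients agree, $\nabla^2\rho^s\le\nabla^2\rho$, and $|\rho^s-\rho|\le L's$. Therefore
\[\partial_t(\rho^s-\rho)\le O(st^{-1/2})+2\eta t^{-1/2}\]
at such a point. Integration gives $\rho^s-\rho\le Ls+O(s\sqrt t)+4\eta\sqrt t$. On the other hand, $\rho^s-\rho\ge s\,e^\top\!\cdot\nabla\rho-O(s^2t^{-1/2})$ by Taylor's formula. Choosing $s=\sqrt{\eta t}$ and maximizing over $e$, we get
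\[|\nabla\rho|\le L+O(\sqrt t+\sqrt\eta)<L'.\]

Steps 2 and 3 also bound $z(t)$ in $C^{2+\alpha'}\times C^\beta$ for $t$ away from $0$. For $\beta$ close to $1$ this space embeds compactly in $X$. So Lemma \ref{lwp} continues the solution, and (\ref{boot}) holds up to $\tau$.
\end{proof}

\subsection{The solute does not concentrate}

The next lemma requires no curvature bound and no smallness of $c$.

\begin{lemma}\label{decay}
For a solution with tame membranes there are $\lambda\in(0,1/4)$ and $\omega_*\ge1$ with the following property. Let $r\le1/\omega_*$ and $\omega\ge\omega_*$. If
\[r\|u(t)\|_\infty\le1/\omega_*\quad\text{and}\quad\cM_r(c(t))\le\omega\qquad\text{for }t\in[t_0-r^2,t_0]\subset(0,T),\]
then $\cM_{\lambda r}(c(t_0))\le\lambda^{1/2}\omega$.
\end{lemma}

\begin{proof}
Let $K_*$ be the constant of Lemma \ref{entropy}, and choose $\lambda$ with $K_*|B_{2\lambda}|<\lambda^{N-1/2}$. Suppose that the assertion fails for $\omega_*=k$, for every $k\in\mathbb N$. We translate the offending point to the origin, rescale by (\ref{scale}), and put $g_k=c/\omega_k$, extended by zero. Then $\omega_k\to\infty$, and on the time interval $[-1,0]$ we have $\|u_k\|_\infty\to0$ and
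\begin{equation}\label{contra}
\sup_{x,t}\int_{B_1(x)}g_k(t)\le1,\qquad\int_{B_\lambda}g_k(0)>\lambda^{N-1/2}.
\end{equation}
By tameness, the rescaled compartments are uniformly Lipschitz at unit scale. The area of $\Gamma$ in unit balls is uniformly bounded.

\emph{Step 1: entropy bound.} We drop the index $k$. Let $\phi=\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\phi|\le\phi$. Integrating over the rescaled container and membrane, put
\[
Y=\int\phi\,(g\ln g-g+1)+\frac1\omega\int_\Gamma\phi,\qquad Z=\int\phi\kappa\frac{|\nabla g|^2}{g}+\frac1\omega\int_\Gamma\phi w^2.
\]
Identity (\ref{loc}) does not use the Stokes system, so it holds after rescaling. We divide it by $\omega$ and remove the curvature from its right side by
\[
-\frac1\omega\int_\Gamma\phi Hu\cdot n=-\frac1\omega\int_\Gamma\phi wu\cdot n+\int u\cdot\nabla(\phi g).
\]
Since $|u|\le1$, $|V|\le|w|+1$ and $g\ln^2g\lesssim1+g^{1+1/N}$, Young's inequality gives
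\[
Y'+\tfrac12Z\lesssim1+\int\phi g^{1+1/N},\qquad Y\lesssim1+\int\phi g^{1+1/N}.
\]
Cover each compartment by uniformly Lipschitz cells $O$ of unit size with bounded overlap. The Gagliardo--Nirenberg inequality for $\sqrt g$ reads
\[\int_Og^{1+2/N}\lesssim\Big(\int_Og\Big)^{2/N}\int_O\Big(g+\frac{|\nabla g|^2}g\Big).\]
With (\ref{contra}) this gives $\int\phi g^{1+2/N}\lesssim1+Z$, and so $\int\phi g^{1+1/N}\lesssim(1+Z)^{1/2}$. Consequently
\[Y'+\tfrac14Z\lesssim1,\qquad Y^2\lesssim1+Z.\]
Comparison with a Riccati equation shows $Y(-1/2)\lesssim1$, whatever the value of $Y(-1)$. As $Y\ge0$, it follows that
\begin{equation}\label{Z}
\int_{-1/2}^0Z\,dt\lesssim1 .
\end{equation}

\emph{Step 2: the limit equation.} Put $g_{k,j}=\chi_jg_k$ and $\xi_k=\nabla g_k/\sqrt{g_k}$. By (\ref{Z}) and the $L_1$ trace inequality, $g_{k,j}$ is bounded in $L_2(-1/2,0;BV_{\rm loc})$. By (\ref{cons}), $\partial_tg_{k,j}$ is the divergence of a field bounded in $L_2(-1/2,0;L_{1,\rm loc})$. The Aubin--Lions--Simon lemma \cite{Si} gives a subsequence with $g_{k,j}\to g^j$ in $L_{1,\rm loc}$. We may also assume that $\xi_k\rightharpoonup\xi$ weakly in $L_{2,\rm loc}$, and that the rescaled containers converge to $\R^N$ or to a half-space. We have $g^ig^j=0$ for $i\ne j$, and
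\[\chi_j\nabla g_k=\sqrt{g_{k,j}}\,\xi_k\rightharpoonup\sqrt{g^j}\,\xi .\]
Let $g=\sum_jg^j$. Define $\bar\kappa$ to be the diffusivity of $\Omega_j$ on $\{g^j>0\}$, and $\min\kappa$ elsewhere. Summing (\ref{cons}) over $j$ gives
\[\partial_tg=\dv(\bar\kappa\sqrt g\,\xi).\]

It remains to see that $g$ has no jumps. Let $\varphi$ be a smooth vector field with compact support in the limit container. Since $\jump c=w-H$,
\[
\int(g_k\dv\varphi+\nabla g_k\cdot\varphi)=\int_\Gamma\jump{g_k}\varphi\cdot n=\frac1{\omega_k}\int_\Gamma(w\,\varphi\cdot n+\dv_\Gamma\varphi).
\]
By (\ref{Z}), the right side is $O(\omega_k^{-1/2})$ in $L_1(-1/2,0)$. Hence $\sqrt g\,\xi$ is the distributional gradient of $g$ in the limit container.

\emph{Step 3: conclusion.} If the limit container is a half-space, the equation holds with zero flux through its boundary, and we extend $g$ by even reflection. In either case Lemma \ref{entropy} gives $g\le K_*$ on $B_1\times(-1/4,0)$. Let $\zeta$ be a cut-off function between $B_\lambda$ and $B_{2\lambda}$. By the flux bound of Step 2, the functions $t\mapsto\int\zeta g_k(t)$ are equicontinuous on $[-1/2,0]$. Hence $\limsup_k\int\zeta g_k(0)\le K_*|B_{2\lambda}|$, contradicting (\ref{contra}).
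\end{proof}

\section{Proof of the main results}\label{s5}

We begin with stability in $X$.

\begin{lemma}\label{local}
Let $z_*=(0,c_*)$ be an equilibrium in a collar with $\Sigma=\Gamma_*$. For every $\eta>0$ there is $\eta'>0$ such that each solution with $\|z(0)-z_*\|_X\le\eta'$ satisfies $\|z(t)-z_*\|_X\le\eta$ for all $t$ and converges exponentially.
\end{lemma}

\begin{proof}
We may take $\eta$ so small that Lemmas \ref{eed} and \ref{lwp} apply in the $\eta$-ball around $z_*$, the latter with existence time $\tau$. Put $e=\cE-F_{\min}$. While the solution stays in this ball,
\[e'=-\cD\le-2\delta e\qquad\text{and}\qquad\sqrt\cD\lesssim-(\sqrt e)'\]
for some $\delta>0$. (If $e$ vanishes, the solution is stationary from then on.) Korn's inequality and the trace theorem give $\|V\|_{L_2(\Gamma)}\lesssim\sqrt\cD$. The Csisz\'ar--Kullback--Pinsker inequality controls $c-\bar c_j$ by the first sum in (\ref{dec}). So for $t\ge s$,
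\begin{equation}\label{L1}
\|\rho(t)-\rho(s)\|_{L_1}+\sum_j\|c(s)-\bar c_j(s)\|_{L_1(\Omega_j(s))}\lesssim\sqrt{e(0)}\,e^{-\delta s}.
\end{equation}
As $\eta'\to0$, we have $e(0)\to0$ and the masses tend to those of $c_*$. Hence $\|z(t)-z_*\|_{L_1}$ is uniformly small. For $t\ge\tau$, Lemma \ref{lwp} bounds $z(t)$ in every $C^k$, and interpolation gives $\|z(t)-z_*\|_X\le\eta/2$. For $t\le\tau$ the same bound follows from continuous dependence. Thus the solution never leaves the ball.

By (\ref{L1}) and interpolation, $z(t)$ converges in every $C^k$ at any rate below $\delta$. The limit has energy $F_{\min}$, so it is an equilibrium. The decay of $u$ follows from Lemma \ref{stokes}(iii) and interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The membranes of an exponentially convergent solution form a $C^1$-continuous path on $[0,\infty]$, so they are tame. Conversely, assume tameness. Fix $t_*\in(0,T)$, and let $\Lambda(t)$ be the larger of $\|c(t)\|_\infty$ and the maximal norm of the second fundamental form of $\Gamma(t)$. We claim that $\Lambda$ is bounded on $[t_*,T)$. Otherwise there are $t_k\to T$ with
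\[\Lambda_k:=\Lambda(t_k)=\max_{[t_*,t_k]}\Lambda\to\infty.\]

\emph{Step 1: a bound for the local mass.} By Lemma \ref{stokes}(ii), $|u|\le K\Lambda_k^{1/(4N)}$ on $[t_*,t_k]$, with $K\ge1$ independent of $k$. Let $r_0=(\omega_*K\Lambda_k^{1/(4N)})^{-1}$ and $r_i=\lambda^ir_0$, and let $M$ be the total mass. Clearly $\cM_{r_0}(c)\le Mr_0^{1-N}$. By Lemma \ref{decay} and induction,
\[
\cM_{r_i}(c(t))\le\max\big(\omega_*,\lambda^{i/2}Mr_0^{1-N}\big)\qquad\text{for }t_*+\sum_{l<i}r_l^2\le t\le t_k .
\]
For large $k$ this applies at $t=t_k$ for all $i$. It gives $\cM_r(c(t_k))\lesssim1+r^{1/2}r_0^{1/2-N}$ for $r\le r_0$. Since $r_0^{1/2-N}\lesssim\Lambda_k^{1/4}$, we conclude that
\begin{equation}\label{morrey}
\cM_r(c(t_k))\lesssim1\qquad\text{for all }r\le\Lambda_k^{-1/2}.
\end{equation}

\emph{Step 2: blow-up.} We have $|V|\lesssim\Lambda_k$, so the membrane moves by $o(1)$ during $[t_k-2\Lambda_k^{-3/2},t_k]$. By tameness, after passing to a subsequence, these membranes are represented in one collar, and $\rho(t)\to\rho_\infty$ in $C^1$ uniformly on these intervals. Lemmas \ref{stokes}(i) and \ref{reg}, with $r=1/\Lambda_k$, give
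\[\|\mu\|_{\alpha,r}+\|\nabla^2\rho\|_{\alpha',r}\lesssim\Lambda_k\qquad\text{on }I_k=[t_k-\Lambda_k^{-3/2},t_k].\]
The oscillation of $\nabla\rho$ on balls of radius $r$ tends to zero. By interpolation, $\|\nabla^2\rho\|_\infty=o(\Lambda_k)$ on $I_k$. Therefore $\|c(t_k)\|_\infty=\Lambda_k$ for large $k$. By the strong maximum principle and Hopf's lemma on $\partial C$, this value is attained by a trace of $c(t_k)$ at some $x_k\in\Gamma(t_k)$.

Rescale about $(x_k,t_k)$ by (\ref{scale}) with $r=1/\Lambda_k$. The rescaled velocity and curvature tend to zero uniformly. Along a subsequence and after a rotation, the membranes converge locally to hyperplanes $\{x_N=s(t)\}$, $t\le0$, with $s(0)=0$ and $n=e_N$. By Lemma \ref{reg}(i), the concentrations converge locally uniformly on either side to H\"older continuous functions $c_\pm$ with values in $[0,1]$. Their gradients converge weakly in $L_{2,\rm loc}$. Passing to the limit in (\ref{cons}) and in the equation for $V$, we obtain
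\[
\partial_tc_\pm=\kappa_\pm\Delta c_\pm,\qquad\kappa_\pm\partial_nc_\pm=-c_\pm s',\qquad s'=c_+-c_- .
\]
The function $s'$ is H\"older continuous. Schauder theory for conormal problems, in the frame moving with $s$, shows that $\nabla c_\pm$ is continuous up to the interface.

One of the values $c_\pm(0,0)$ equals $1$. The limit system is symmetric under exchange of the two sides, so assume $c_+(0,0)=1$. Then
\[\kappa_+\partial_nc_+(0,0)=-(1-c_-(0,0))\le0\]
at a boundary maximum. Hopf's lemma and the strong maximum principle force $c_+\equiv1$. Thus the mass of the limit in $B_R$ at time $0$ is at least $|B_R|/2$. By (\ref{morrey}) it is $O(R^{N-1})$. This is a contradiction for large $R$, and the claim is proved.

\emph{Step 3: convergence.} Now $\Lambda$, $u$ and $V$ are bounded. Let $t_k\to T$. By tameness there are a subsequence, a collar and $r>0$ such that $\Gamma(t)$ is represented in this collar, with bounded slope, on all intervals $[t_k-r^2,t_k]$. By Lemmas \ref{stokes}(i) and \ref{reg}, a further subsequence of $z(t_k)$ converges in $C^2\times C^\beta$ for all $\beta<1$, and so in $X$. If $T$ were finite, Lemma \ref{lwp} would extend the solution beyond $T$. Hence $T=\infty$.

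Since $\cE$ is bounded below, we may choose $t_k\to\infty$ with $\cD(t_k)\to0$. The limit then has locally constant $c$ and $H+\jump c=0$. By Alexandrov's theorem it is an equilibrium. Lemma \ref{local}, applied at $t_k$ for large $k$ in a collar around this equilibrium, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\gamma_0$ and $\tau$ from Lemma \ref{smooth}. Consider any sequence of states satisfying (\ref{hyp}) with $\gamma=\gamma_k\to0$. By Lemma \ref{local}, it suffices to prove that $z_k(\tau)\to z_*$ in $X$. The initial energies need not converge to $\cE_*:=\cE(\Gamma_*,c_*)$, so we first show that the excess is lost instantly.

By (\ref{sm}),
\begin{equation}\label{cb}
\|c_k(t)\|_\infty\lesssim\min\big(t^{-1/2},\,1+\gamma_kt^{-N/2}\big).
\end{equation}
The maximum principle for (\ref{rho}) gives
\[\|\rho_k(t)\|_\infty\lesssim\gamma_k+\int_0^t\big(1+\|c_k\|_\infty+\|u_k\|_\infty\big).\]
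By dominated convergence, $\limsup_k\|\rho_k(t)\|_\infty\lesssim t^{(1+\sigma)/2}$. Interpolation with $|\nabla^2\rho_k|\lesssim t^{-1/2}$ yields
\begin{equation}\label{rb}
\limsup_k\|\rho_k(t)\|_{C^1}\lesssim t^{\sigma/4}.
\end{equation}

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ near $\Sigma$ and $\zeta=1$ near $\partial C$. For small $t$ and large $k$ the membranes avoid the support of $\zeta$. There $c_k-c_*$ solves the same convection--diffusion equation as $c_k$. Kato's inequality gives
\[\frac d{dt}\int\zeta|c_k-c_*|\le K_\zeta(1+\|u_k\|_\infty),\]
and the right side is integrable in time, uniformly in $k$. The set $\{\zeta<1\}$ can be made arbitrarily small, so (\ref{cb}) implies
\[\lim_{t\to0}\limsup_k\|c_k(t)-c_*\|_{L_1}=0.\]
With (\ref{cb}) and (\ref{rb}) we obtain $\lim_{t\to0}\limsup_k\cE_k(t)=\cE_*$. As the energy decreases, $\limsup_k\cE_k(t)\le\cE_*$ for every $t\in(0,\tau]$.

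By Lemmas \ref{smooth} and \ref{lwp}, every subsequence of $z_k$ has a further subsequence that converges in $X$, locally uniformly on $(0,\tau]$, to a solution $z$. This solution has the masses of $z_*$ and energy at most $\cE_*$. By Lemma \ref{eq} it is an equilibrium. By (\ref{rb}) its membrane is $\Gamma_*$. Hence $z=z_*$.
\end{proof}

\begin{remark}\label{rough}
After decreasing $\gamma_0$ and $\gamma$, the theorem also provides a solution when $\rho^0$ is only Lipschitz and $c^0\ge0$ is only integrable, subject to (\ref{hyp}). Indeed, mollify $\rho^0$, and mollify the zero extension of $\mu^0$ from each component of $D$. This increases the Lipschitz constant by $o(1)$ and the other quantities in (\ref{hyp}) by at most a fixed factor, up to $o(1)$. By Lemma \ref{smooth}, a subsequence of the solutions converges on $(0,\tau]$. The limit is smooth for $t>0$ and converges exponentially by Lemma \ref{local}. It attains its data, because $|\partial_t\rho|\lesssim t^{-1/2}$ and, by Step 2 of Lemma \ref{smooth}, the flux in (\ref{mu}) is $O(\sqrt t)$ in $L_1(D\times(0,t))$. Thus $\rho(t)\to\rho^0$ uniformly and $\mu(t)\to\mu^0$ weakly as measures.
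\end{remark}

\begin{proof}[Proof of Corollary \ref{C}]
(i) By uniqueness the solution remains radial. Since $F\le\cE(0)$ and all $M_j>0$, the volumes $|\Omega_j(t)|$ are bounded below. The radii therefore stay away from $0$, from each other and from the radius of $C$. So the membranes are tame.

(ii) Attach an arbitrarily small smooth handle to one of the spheres, and distribute each mass uniformly in its compartment. The new component is not diffeomorphic to a sphere, and this persists along the solution. So the solution cannot converge exponentially, and Theorem \ref{A} applies.

(iii) An equilibrium of radius $R$ satisfies
\[M_1=|B_R|\Big(\frac{N-1}R+\frac{M_0}{|C|-|B_R|}\Big).\]
Here $R$ is at most the inradius $R_C$ of $C$, and $|B_{R_C}|<|C|$. So $M_1\lesssim1+M_0$. For larger $M_1$ there is no equilibrium, and Theorem \ref{A} applies again.
\end{proof}

\section{Conclusion}\label{s6}

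The only obstruction to exponential convergence in (\ref{sos}) is a loss of $C^1$-compactness of the membrane, such as a collision or the formation of a corner or neck. This obstruction does occur, for $N\ge3$ even at energies arbitrarily close to the minimum. All equilibria are stable, including those with several or nested cells and those with a solute-free exterior. The reason is the convexity of $F$ in the logarithms of the volumes.

Some questions remain open. We do not know whether tameness can be weakened to a uniform Lipschitz condition, or whether the solutions in Corollary \ref{C}(ii) and (iii) degenerate in finite time. For $N\ge4$ and different viscosities, Theorem \ref{B} is proved only for small Lipschitz constants; the restriction enters only through Lemma \ref{stokes}(i). We have not proved uniqueness for the data of Remark \ref{rough}. Nor have we extended the differentiable dependence on the data, established in \cite{LP16}, to the larger class considered here.

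\section{Appendix}\label{s7}

\subsection{Two-phase Stokes equations}

The velocity is the solenoidal field vanishing on $\partial C$ that satisfies
\begin{equation}\label{weak}
\int_C(\nu\eps(u)-\pi\,{\rm Id}):\nabla\varphi=-\int_\Gamma\dv_\Gamma\varphi\qquad\text{for all }\varphi\in C_c^\infty(C,\R^N).
\end{equation}
We use the following case of \cite[Theorems 2.4 and 2.7]{DK18}. Let $O$ be a smooth bounded domain, $1<q<\infty$, and $\varpi$ a Muckenhoupt $A_q$ weight. There is $\gamma_1>0$, depending on $O$, $q$, $[\varpi]_{A_q}$ and the positive bounds for $\nu$, with the following property. Suppose that $\nu$ is constant in an $r_1$-neighbourhood of $\partial O$. Suppose also that on every ball of radius at most $r_1$ it differs in mean by at most $\gamma_1$ from a function of one coordinate, in some Cartesian frame. Then, for $\int g=0$, the problem
\[\dv(\nu\eps(u)-\pi\,{\rm Id})=\dv\bF,\qquad\dv u=g,\qquad u|_{\partial O}=0,\qquad\textstyle\int\pi=0\]
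is uniquely solvable, and
\begin{equation}\label{DK}
\|\nabla u\|_{L_q(\varpi)}+\|\pi\|_{L_q(\varpi)}\lesssim\|\bF\|_{L_q(\varpi)}+\|g\|_{L_q(\varpi)}.
\end{equation}
The constant depends also on $r_1$ and $\int_O\varpi$. The strong ellipticity required in \cite{DK18} is obtained by subtracting $(\min\nu)\nabla u^T$ from the stress, whose divergence is absorbed in the pressure. The hypothesis on $\nu$ holds if $\Gamma$ is a graph of small slope at scale $r_1$.

\begin{lemma}\label{stokes}
Fix a collar. Consider membranes $\Gamma_\rho$ with $|\rho|\le1/2$, $|\nabla\rho|\le L$ and $|\nabla^2\rho|\le\Lambda$, where $\Lambda\ge1$.

{\rm(i)} There is $L_*\in(0,\infty]$, infinite if $N\le3$ or $\nu$ is constant, such that the following holds. If $L<L_*$, or if the membranes belong to a tame family, then $\|u\|_{\alpha,1/\Lambda}\lesssim\Lambda^{1-\sigma}$ for some $\alpha,\sigma\in(0,1)$.

{\rm(ii)} In a tame family, $\|u\|_\infty\lesssim\Lambda^{1/(4N)}$.

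\noindent The constants and exponents do not depend on $\Lambda$. Moreover:

{\rm(iii)} For $\beta>1-1/(2N)$, the map $\rho\mapsto u\circ\theta_\rho$ is smooth from $\{\rho\in C^{1+\beta}(\Sigma):\|\rho\|_\infty<2/3\}$ to $W^1_{2N}(C)$.
\end{lemma}

\begin{proof}
Extend the normal of $\Gamma_i$ to a field $\tilde n$ with $|\nabla\tilde n|\lesssim\Lambda$, supported in a layer of thickness $O(1/\Lambda)$ around $\Gamma_i$. The divergence theorem for $\tilde n\dv\varphi-(\tilde n\cdot\nabla)\varphi$ gives
\[\int_{\Gamma_i}\dv_\Gamma\varphi=\int_{U_i}\Big(\dv\tilde n\,\dv\varphi-\sum_{k,l}\partial_k\tilde n_l\,\partial_l\varphi_k\Big).\]
So the right side of (\ref{weak}) equals $\int\bF:\nabla\varphi$, where $|\bF|\lesssim\Lambda$ and $\bF$ is supported in these layers. In particular $\|\bF\|_{L_q}\lesssim\Lambda^{1-1/q}$.

(i) We first show that for some $q\in(N-1,N)$,
\begin{equation}\label{W1q}
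\|u\|_{W_q^1}+\|\pi\|_{L_q}\lesssim\Lambda^{1-1/q}.
\end{equation}
For small $L$, for tame families, and for constant $\nu$, this is (\ref{DK}). For $N\le3$ and arbitrary $L$ we use Meyers' argument \cite{Me}. Let $\bar\nu=\max\nu$, and let $S\bF$ be the velocity for the constant viscosity $\bar\nu$. Then $u=S\bF+S((\bar\nu-\nu)\eps(u))$. On symmetric tensor fields, $\bar\nu\eps(S\,\cdot)$ is an orthogonal projection in $L_2$ and is bounded in every $L_q$. By the Riesz--Thorin theorem its norm tends to $1$ as $q\to2$. Since $\|1-\nu/\bar\nu\|_\infty<1$, a Neumann series gives (\ref{W1q}) for all $q$ near $2$. For $N=2,3$ this range meets $(N-1,N)$.

Near $\partial C$ we have $\bF=0$ and constant $\nu$. There classical regularity bounds $u$ in $C^1$ by the left side of (\ref{W1q}). Elsewhere, consider a ball $B_{2r}(x_0)\subset C$, where $r$ is a small multiple of $1/\Lambda$. In it the membrane is absent or is a graph of small slope. Put $q^*=Nq/(N-q)>N$, and rescale by
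\[\hat u(x)=u(x_0+rx),\qquad\hat\pi(x)=r\pi(x_0+rx),\qquad\hat\bF(x)=r\bF(x_0+rx).\]
Then $|\hat\bF|\lesssim1$. By (\ref{W1q}) and Sobolev's inequality, on $B_2$,
\[\|\hat u\|_{L_{q^*}}+\|\nabla\hat u\|_{L_q}+\|\hat\pi\|_{L_q}\lesssim r^{1-N/q}\Lambda^{1-1/q}\lesssim\Lambda^{(N-1)/q}.\]
Multiply $(\hat u,\hat\pi)$ by a cut-off function, and interpolate $\nu$ smoothly to a constant outside its support. The product solves a Stokes system in $B_2$ whose data are $O(\Lambda^{(N-1)/q})$ in $W^{-1}_{q^*}\times L_{q^*}$. Estimate (\ref{DK}) with exponent $q^*$ and Morrey's embedding bound $\hat u$ in $C^{2-N/q}(B_1)$ by the same quantity. This proves (i) with $\alpha=2-N/q$ and $\sigma=1-(N-1)/q$.

(ii) Define $q$ by $1-1/q=1/(4N)$, and choose $b\in(N-q,N-1)$. The weights $\varpi=|x-x_0|^{-b}$ are in $A_q$, uniformly in $x_0\in C$. Since $b<N-1$, the integral of $\varpi$ over the layers is $O(1/\Lambda)$. So (\ref{DK}) gives $\|\nabla u\|_{L_q(\varpi)}\lesssim\Lambda^{1-1/q}$. Since $b>N-q$, H\"older's inequality yields
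\[|u(x_0)|\lesssim\int_C|\nabla u|\,|x-x_0|^{1-N}\lesssim\|\nabla u\|_{L_q(\varpi)}.\]

(iii) Let $q=2N$ and pull (\ref{weak}) back by $\theta_\rho$. The coefficients of the Stokes operator depend smoothly on $\rho\in C^1$ in the $L_\infty$ norm. The operator is an isomorphism in the $W^1_q$ setting by (\ref{DK}), because $\Gamma_\rho$ is $C^1$. The right side has the form $\int_\Sigma\mathbb S(y,\rho,\nabla\rho):\nabla_\Sigma\varphi$ with smooth $\mathbb S$. As $C^\beta(\Sigma)\subset W_q^{1-1/q}(\Sigma)$, this functional depends smoothly on $\rho\in C^{1+\beta}$ in $W_q^{-1}(C)$. Inversion of isomorphisms is smooth, which proves (iii).
\end{proof}

\subsection{Solutions with finite entropy production are bounded}

The limit in Lemma \ref{decay} is not known to have finite energy, so Moser's estimate does not apply to it directly. We use a truncation argument from the theory of renormalized solutions, cf.\ \cite{BM}.

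\begin{lemma}\label{entropy}
Let $\kappa$ be measurable on $\R^N\times(-1/2,0)$, with $0<\kappa_1\le\kappa\le\kappa_2$. Let $g\ge0$ be a distributional solution of $\partial_tg=\dv(\kappa\nabla g)$ with
\[\sup_{x,t}\int_{B_1(x)}g\le2,\qquad\nabla g=\sqrt g\,\xi,\qquad\iint e^{-|x|}|\xi|^2<\infty.\]
Then $g\le K_*=K_*(N,\kappa_1,\kappa_2)$ almost everywhere on $B_1\times(-1/4,0)$.
\end{lemma}

\begin{proof}
Let $T$ be smooth and concave, with $T(s)=s$ for $s\le1$ and $T$ constant for $s\ge2$. Put $T_k(s)=kT(s/k)$ and $g_k=T_k(g)$. Then $g_k$ is bounded, $|\nabla g_k|\le\sqrt{2k}\,|\xi|$, and
\begin{equation}\label{ren}
\partial_tg_k-\dv(\kappa\nabla g_k)=f_k:=-\kappa gT_k''(g)|\xi|^2,\qquad0\le f_k\lesssim|\xi|^21_{\{g>k\}}.
\end{equation}
To justify the chain rule, mollify the equation in space. By the Cauchy--Schwarz inequality, the mollifications satisfy
\[|(\kappa\nabla g)_\epsilon|\,|\nabla g_\epsilon|\le\kappa_2\,g_\epsilon\,(|\xi|^2)_\epsilon .\]
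Since $sT_k''(s)$ is bounded, Vitali's theorem lets us pass to the limit $\epsilon\to0$.

Let $0\le\psi\in C_c^\infty(B_1\times(-1/4,0))$, and let $\varphi$ solve $-\partial_t\varphi-\dv(\kappa\nabla\varphi)=\psi$ with $\varphi(0)=0$. Aronson's Gaussian bound \cite{Ar} gives $0\le\varphi\le K_\psi e^{-2|x|}$, and
\[\varphi\le K(N,\kappa_1,\kappa_2)\,\|\psi\|_{L_1}e^{-2|x|}\qquad\text{for }t\le-3/8 .\]
The energy estimate gives $e^{|x|}\nabla\varphi\in L_2$. Let $\zeta(t)$ vanish near $-1/2$ and equal $1$ on $[-3/8,0]$. We test (\ref{ren}) with $\zeta\varphi$. This is justified by first using smooth approximations of $\kappa$ in the equation for $\varphi$, for which the same bounds hold. We obtain
\[\iint g_k\psi=\iint g_k\varphi\,\zeta'+\iint f_k\zeta\varphi .\]
The last term tends to zero as $k\to\infty$. The other term on the right is at most $K_*\|\psi\|_{L_1}$, by the local mass bound. Hence $\iint g\psi\le K_*\|\psi\|_{L_1}$ for all such $\psi$.
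\end{proof}

\end{document}
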